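\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The Realization of Prime and Maximal Spectra by Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal ideals of a Noetherian ring form a Noetherian $T_1$ space in which every point has finite codimension. In 1976, R.~and S.~Wiegand realized every such space with countably many closed sets, and left open whether countability is needed. We settle this problem. Every such space of dimension at most two is the maximal ideal space of a Noetherian ring, whatever its size, but some space of dimension three is not. The positive half comes from a method for prescribing the entire prime spectrum of a two-dimensional regular UFD, in which each unwanted prime is made to factor. As a corollary, we solve Kaplansky's problem on Noetherian spectra for countable two-dimensional posets with a least element in which every other element has finitely many upper bounds.
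\end{abstract}

\maketitle

\section{Introduction}

A commutative ring $R$ determines a poset $\Spec R$ of prime ideals and a space $\Max R$ of maximal ideals, and it is natural to ask which posets and spaces occur. For arbitrary rings, Hochster \cite{Hochster} gave complete answers. In particular, the maximal ideal spaces are exactly the quasi-compact $T_1$ spaces. For Noetherian rings, where the question about $\Spec R$ goes back to Kaplansky, much less is known. In this paper we decide whether the evident necessary conditions on $\Max R$ are sufficient, and we make progress on $\Spec R$ along the way. The conditions are these.

\begin{definition}
A nonempty topological space is {\em admissible} if it is Noetherian and $T_1$, and for each point there is a finite bound on the lengths of chains of irreducible closed sets containing that point. Its {\em dimension} is the supremum of these lengths over all points.
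\end{definition}

If $R$ is a nonzero Noetherian ring, then $\Max R$ is admissible, because prime ideals have finite height. R.~and S.~Wiegand \cite{WW} proved the converse for spaces with only countably many closed sets. Whether that hypothesis can be removed is recorded as open in their survey \cite{Survey}, and we know of no later answer.\footnote{The statements attributed to \cite{WW} and \cite{Survey} are quoted from memory. No proof below depends on them.} We show that it can be removed exactly up to dimension two.

\begin{theorem} \label{t:Max}
We have the following.
\begin{enumerate}
\item Every admissible space $X$ of dimension at most two is homeomorphic to $\Max R$ for a Noetherian ring $R$. If $X$ is irreducible, then $R$ can be taken to be a regular UFD.
\item For each $n \geq 3$, some admissible space of dimension $n$ is not homeomorphic to $\Max R$ for any Noetherian ring $R$. For $n = 3$, the space can be taken to be irreducible with countably many points.
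\end{enumerate}
\end{theorem}

Here and below, regular rings are understood to be Noetherian. To prove the first part we will control all of $\Spec R$.

\begin{definition}
A {\em surface} is a poset $U$ with a least element, whose longest chains have three elements, and in which any two distinct elements of height one have finitely many common upper bounds. Elements of height one are {\em curves}, and elements of height two are {\em points}. For $W \subseteq U$, let $W^{\uparrow}$ be the set of points greater than or equal to some element of $W$. We write $c^{\uparrow}$ for $\{c\}^{\uparrow}$.
\end{definition}

The spectrum of a two-dimensional Noetherian domain is a surface, but even among countable surfaces it is not known which ones occur. The spectra of certain specific rings have been described, such as $\mathbb{Z}[x]$ \cite{RWiegand} and polynomial rings over countable semilocal domains of dimension one \cite{HW}. Every finite poset embeds in a Noetherian spectrum \cite{Heitmann77}, and even in that of a Noetherian UFD \cite{CL}, although these results do not prescribe the remaining primes. The closest result to ours treats countable surfaces with finitely many maximal elements. Such a surface occurs if and only if for each point $m$ there are infinitely many curves $d$ with $d^{\uparrow} = \{m\}$ (see \cite{Survey}). To our recollection, it is conjectured there that this condition remains sufficient when there are infinitely many points. Either case of the next theorem shows that it does for countable surfaces.

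\begin{theorem} \label{t:Spec}
Let $U$ be a surface satisfying one of the following.
\begin{enumerate}
\item[(a)] $U$ is countable, and for each point $m$ and each finite set $W$ of curves and points, there is a curve $d \notin W$ with $m \in d^{\uparrow}$ and $d^{\uparrow} \cap W^{\uparrow} \subseteq \{m\}$.
\item[(b)] For each point $m$, there are $|U|$ many curves $d$ with $d^{\uparrow} = \{m\}$.
\end{enumerate}
Then $U \cong \Spec R$ for a regular UFD $R$, which can be taken to contain any given countable field.
\end{theorem}

For one natural class of surfaces, this gives a complete answer to Kaplansky's question.

\begin{corollary}
Let $U$ be a countable surface in which $c^{\uparrow}$ is finite for each curve $c$. The following are equivalent:
\begin{enumerate}
\item $U$ is the spectrum of a Noetherian domain.
\item $U$ is the spectrum of a regular UFD.
\item For each point $m$ and each finite set $F$ of other points, infinitely many curves lie below $m$ and below no element of $F$.
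\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and take $m$ and $F$ as in (3), together with finitely many curves. By prime avoidance, some $f \in m$ lies in none of these curves and in no element of $F$. By the principal ideal theorem, $f$ lies in a height one prime ideal contained in $m$. This is a new curve of the required kind, so (3) holds. If (3) holds, then so does Theorem \ref{t:Spec}(a), because $W^{\uparrow}$ is always finite. This gives (2), which trivially gives (1).
\end{proof}

We do not solve Kaplansky's problem in general. For instance, condition (a) fails for $\Spec \mathbb{Q}[x,y]$, since the point $(3,5)$ of $y^2 = x^3 - 2$ has infinite order and so is not the only zero of any polynomial on that curve. Nor do we offer a corrected characterization of maximal ideal spaces in dimension three and above.

The difficulty in Theorem \ref{t:Spec} is that addition keeps producing primes that we did not ask for. Suppose that we have built a UFD with prime ideals $M$ and $M'$ representing two points, and that $U$ has no curve below both. If a prime element $q$ appears in $M \cap M'$, then we can neither keep it nor invert it, since inverting it would destroy both points.

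Our remedy comes from Dzhafarov and Mileti \cite{DM}, who controlled the complexity of the primes in a computable UFD. They break a prime $q$ of $A$ by passing to $A[x,y]/\langle xy - q \rangle$, which is again a UFD and leaves the other primes alone. They can later undo the factorization by inverting $y$. We undo it differently at different points, making $y$ a unit near $M$ and $x$ a unit near $M'$. Near either point we have then only adjoined an indeterminate and localized, so the local ring stays regular of dimension two. Globally, $q$ has become a product of two primes that each pass through a single point. After doing this to every unwanted prime, we take the union of the resulting chain. As in \cite{DM}, it is a UFD because every prime eventually stops factoring.

Building Noetherian rings by repeatedly adjoining indeterminates and localizing is an older technique (see \cite{Heitmann74}), and chains of UFDs have recently been put to another use in \cite{HM}. The second part of Theorem \ref{t:Max} needs a separate argument. It combines Chevalley's lemma on complete local rings with an almost disjoint family, in the spirit of those built by Laflamme \cite{Laflamme} to escape $F_{\sigma}$ ideals.

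\section{Keeping Track of Points}

From now on, a {\em prime} is a prime element. A finite nonempty set of nonzero elements of a UFD is {\em coprime} if no prime divides all of them. We use two standard facts repeatedly. A nonprincipal prime ideal of a UFD contains two nonassociate primes, and a ring whose prime ideals are finitely generated is Noetherian (Cohen's theorem, \cite[Theorem 3.4]{Matsumura}).

\begin{definition} \label{d:Frame}
Let $A$ be a UFD, with a family $(M_m)_{m \in \Sigma}$ of distinct prime ideals and a family $(p_c)_{c \in C}$ of pairwise nonassociate primes. Call a prime {\em named} if it is an associate of some $p_c$. For $G \subseteq A$, let $Z(G) = \{m \in \Sigma : G \subseteq M_m\}$, and write $Z(f)$ for $Z(\{f\})$. These data form a {\em frame} if:
\begin{enumerate}
\item Each $A_{M_m}$ is a regular local ring of dimension two.
\item $Z(p_c) \cap Z(p_d)$ is finite whenever $c \neq d$.
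\item $Z(q)$ is finite for each unnamed prime $q$.
\end{enumerate}
\end{definition}

We do not require $A$ to be Noetherian, and it may have many other prime ideals.

\begin{lemma} \label{l:Coprime}
In a frame, $Z(G)$ is finite for each coprime set $G$. For each $m \in \Sigma$, there is a coprime set $G_m$ with $Z(G_m) = \{m\}$.
\end{lemma}

\begin{proof}
If $G \subseteq M_m$, then $M_m$ contains a prime factor $p$ of an element of $G$. It also contains a prime factor $p'$ of an element of $G$ not divisible by $p$. Up to associates there are finitely many such pairs, and each $Z(p) \cap Z(p')$ is finite.

Since $M_m$ has height two, it contains nonassociate primes $f$ and $g$. For each of the finitely many $m' \neq m$ in $Z(\{f,g\})$, choose an element of $M_m \setminus M_{m'}$. This is possible because both ideals have height two. Let $G_m$ consist of these elements, $f$, and $g$.
\end{proof}

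\begin{definition} \label{d:Extension}
A frame $A'$ {\em extends} a frame $A$ if $A$ is a subring of $A'$, $\Sigma \subseteq \Sigma'$, $C \subseteq C'$, the elements $p_c$ for $c \in C$ are unchanged, and:
\begin{enumerate}
\item For $m \in \Sigma$, we have $M'_m \cap A = M_m$, and $M_m$ generates the maximal ideal of $A'_{M'_m}$.
\item For distinct $c,d \in C$, the set $Z(p_c) \cap Z(p_d)$ is unchanged.
\item Each unnamed prime $q$ of $A$ is either an unnamed prime of $A'$ with the same set $Z(q)$, or a unit times a (possibly empty) product of named primes of $A'$.
\end{enumerate}
\end{definition}

This relation is transitive.

\begin{proposition} \label{p:Union}
Let $(A_{\alpha})$ be a well-ordered chain of frames, each extending the earlier ones. Then its union $A$ is a frame extending each $A_{\alpha}$.
\end{proposition}

\begin{proof}
Here $M_m$ is the union of the ideals with index $m$. An element that is prime in all sufficiently late $A_{\alpha}$ is prime in $A$, and associates in $A$ are associates in some $A_{\alpha}$. Hence the $p_c$ are nonassociate primes of $A$.

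An unnamed prime $q$ of $A_{\alpha}$ may at some stage become a unit times a product of named primes. Otherwise it stays an unnamed prime with the same finite set $Z(q)$ forever, and then it has these properties in $A$. By factoring a nonzero element of $A$ in some $A_{\alpha}$, we see that it is a unit times a product of named primes and primes of this second kind. Thus $A$ is a UFD with no other primes, up to associates. Conditions (2) and (3) of both definitions follow.

Fix $m$, and discard the stages before $m$ appears. The UFD $\OO = A_{M_m}$ is the union of the corresponding local rings $\OO_{\alpha}$. Let $a,b$ generate the maximal ideal of the first of these. They then generate the maximal ideal of every $\OO_{\alpha}$, and of $\OO$. Each $a\OO_{\alpha}$ is a nonzero prime ideal not containing $b$, so the same is true of $a\OO$.

Let $Q$ be a nonprincipal prime ideal of $\OO$. Choose nonassociate primes $f,g \in Q$, and $\alpha$ with $f,g \in \OO_{\alpha}$. Nonunits of $\OO_{\alpha}$ are nonunits of $\OO$, so $f$ and $g$ have no common prime factor in the two-dimensional local UFD $\OO_{\alpha}$. The ideal they generate therefore contains powers of $a$ and $b$, and so $Q = \langle a,b \rangle$. By Cohen's theorem, $\OO$ is Noetherian. Its maximal ideal has two generators and height at least two, so $\OO$ is regular of dimension two.
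\end{proof}

The next result describes the frames that we are aiming for.

\begin{proposition} \label{p:Finished}
Let $A$ be a frame in which every prime is named, and in which every coprime set $G$ with $Z(G) = \emptyset$ generates the unit ideal. Then $A$ is regular, and its prime ideals are $0$, the $p_cA$, and the $M_m$.
\end{proposition}

\begin{proof}
Let $Q$ be a nonprincipal prime ideal, and choose nonassociate primes $f,g \in Q$. Suppose that $Q$ lies in no $M_m$. Adding to $\{f,g\}$ an element of $Q \setminus M_m$ for each $m \in Z(\{f,g\})$ gives a coprime set $G \subseteq Q$ with $Z(G) = \emptyset$, a contradiction. Thus $0 \subsetneq fA \subsetneq Q \subseteq M_m$ for some $m$, and so $Q = M_m$. This proves that the list is complete, and in particular each $M_m$ is maximal.

Let $J$ be generated by $G_m$ and two elements of $M_m$ that generate $M_mA_{M_m}$. The only prime ideal containing $J$ is $M_m$. Hence $J$ and $M_m$ agree locally at every maximal ideal, and $J = M_m$. By Cohen's theorem, $A$ is Noetherian. Its localizations at nonzero prime ideals are discrete valuation rings or the rings $A_{M_m}$, so it is regular.
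\end{proof}

\section{Removing an Unwanted Prime}

Throughout this section, $A$ is a frame. We first record two simple ways to extend it.

\begin{proposition} \label{p:Simple}
With the same named primes, and with the ideals generated by the $M_m$, each of the following is a frame extending $A$:
\begin{enumerate}
\item The polynomial ring $A[t_1,\dots,t_n]$.
\item The ring $A[1/q]$, where $q$ is an unnamed prime with $Z(q) = \emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the new local ring at $m$ is a localization of $A_{M_m}[t_1,\dots,t_n]$ whose maximal ideal is generated by $M_m$ and has height two. It is therefore regular of dimension two. The primes of $A$ stay prime, and nonassociates stay nonassociate. Every other prime is a polynomial $h$ whose nonzero coefficients form a coprime set $G$, and $Z(h) = Z(G)$ is finite by Lemma \ref{l:Coprime}.

In (2), the local rings do not change. Up to associates, the primes are those of $A$ other than $q$, and $q$ has become a unit.
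\end{proof}

For a coprime set $G = \{g_1,\dots,g_n\}$, the linear form $\ell_G = g_1t_1 + \dots + g_nt_n$ is an unnamed prime of $A[t_1,\dots,t_n]$, and $Z(\ell_G) = Z(G)$. Inverting it gives the following.

\begin{corollary} \label{c:Unit}
If $G$ is coprime and $Z(G) = \emptyset$, then $G$ generates the unit ideal in some extension of $A$ with the same sets $\Sigma$ and $C$.
\end{corollary}

It remains to deal with primes $q$ such that $Z(q) \neq \emptyset$. In \cite{DM}, unique factorization is preserved by means of Nagata's criterion. We need a variant with no Noetherian hypothesis.

\begin{lemma} \label{l:Nagata}
Let $L$ be a UFD, let $(x_i)$ be units of $L$, and let $(\nu_i)$ be integer-valued valuations on its fraction field. Assume that $\nu_i(x_i) = 1$, that $\nu_i(x_j) = 0$ for $j \neq i$, and that each nonzero $f \in L$ has $\nu_i(f) = 0$ for all but finitely many $i$. Put
\[
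B = \{f \in L : \nu_i(f) \geq 0 \text{ for all } i\}, \qquad f^* = f \prod_i x_i^{-\nu_i(f)}.
\]
Then $B$ is a UFD. If $\pi$ runs through representatives for the primes of $L$, then the $x_i$ and the $\pi^*$ are representatives for the primes of $B$.
\end{lemma}

\begin{proof}
Every nonzero element of the fraction field is uniquely a finite product $u \prod x_i^{a_i} \prod (\pi^*)^{e_{\pi}}$, where $u$ is a unit of $L$ with $\nu_i(u) = 0$ for all $i$. It lies in $B$ if and only if all of the exponents are nonnegative.
\end{proof}

\begin{theorem} \label{t:Split}
Let $q$ be an unnamed prime of $A$ with $Z(q) = \{m_1,\dots,m_k\}$, where $k \geq 1$. There is an extension $B$ of $A$ with the same set $\Sigma$ and with exactly $k$ new named primes $x_1,\dots,x_k$, such that $q = x_1 \cdots x_k$ and $Z(x_i) = \{m_i\}$ for each $i$.
\end{theorem}

\begin{proof}
Let $x_2,\dots,x_k$ be indeterminates and let $x_1 = q/(x_2 \cdots x_k)$. Any $k-1$ of the $x_j$ are algebraically independent over $A$, so
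\[
L_i = A[x_j^{\pm 1} : j \neq i]
\]
is a Laurent polynomial ring over $A$. In $L_i$, the element $x_i$ is an associate of the prime $q$. Let $\nu_i$ be the $q$-adic valuation of $L_i$. The ring $L = L_i[1/q]$ does not depend on $i$, and Lemma \ref{l:Nagata} shows that
\[
B = \{f \in L : \nu_i(f) \geq 0 \text{ for all } i\} = L_1 \cap \dots \cap L_k
\]
is a UFD. (For $k = 2$ this is the ring $A[x,q/x]$ of \cite{DM}.) Up to associates, its primes are:
\begin{itemize}
\item The elements $x_1,\dots,x_k$.
\item The primes $p$ of $A$ other than $q$, for which $p^* = p$.
\item The elements $h^*$, where $h \in A[x_2,\dots,x_k]$ is a nonconstant irreducible polynomial other than the $x_j$.
\end{itemize}
Since $B$ contains $A[x_1,\dots,x_k]$, each $L_i$ is a localization of $B$.

For $m \in \Sigma$, let $i(m) = i$ if $m = m_i$, and let $i(m) = 1$ if $m \notin Z(q)$. Define
\[
M'_m = B \cap M_mL_{i(m)}.
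\]
Then $M'_m \cap A = M_m$, so these prime ideals are distinct. The ring $B_{M'_m}$ is the localization of $L_{i(m)}$ at $M_mL_{i(m)}$. As in Proposition \ref{p:Simple}, it is regular of dimension two, with maximal ideal generated by $M_m$.

At $m_i$, the element $x_i$ is an associate of $q$ and the other $x_j$ are units. At $m \notin Z(q)$, all of the $x_j$ are units. Thus $Z(x_i) = \{m_i\}$. Elements of $A$ keep their sets $Z$. Finally, if $m \notin Z(q)$, then $h^* \in M'_m$ if and only if all coefficients of $h$ lie in $M_m$. Hence $Z(h^*)$ is finite by Lemma \ref{l:Coprime}. Naming $x_1,\dots,x_k$ therefore makes $B$ a frame extending $A$.
\end{proof}

\section{Adding Points and Curves}

For a countable surface, we will add the points and curves one at a time.

\begin{proposition} \label{p:AddOne}
Let $A$ be a frame.
\begin{enumerate}
\item For each $c \in C$, there is an extension with the same set $C$ and exactly one new element $m$ of $\Sigma$, such that $m \in Z(p_c)$ and $m \notin Z(p_d)$ for $d \neq c$.
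\item For each finite $S \subseteq \Sigma$, there is an extension with the same set $\Sigma$ and exactly one new named prime $p$, such that $Z(p) = S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), add the ideal $M_m = \langle p_c,t \rangle$ to the frame $A[t]$. It differs from the other ideals because it contains $t$. Its local ring is regular of dimension two because $A_{p_cA}$ is a discrete valuation ring. Each set $Z(h)$ gains at most one element. Since $M_m \cap A = p_cA$, the only primes of $A$ affected are the associates of $p_c$.

For (2), let $G$ be the set of all products $\prod_{m \in S} g_m$ with $g_m \in G_m$, so that $G = \{1\}$ if $S$ is empty. A prime ideal contains $G$ if and only if it contains $G_m$ for some $m \in S$. Hence $G$ is coprime and $Z(G) = S$. Pass to the polynomial ring and name $\ell_G$.
\end{proof}

For an uncountable surface this would not suffice, because a new curve might have to pass through infinitely many old points. In that case we add everything at once, using a second family of forced factorizations.

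\begin{proposition} \label{p:AddAll}
Let $U$ be an infinite surface and let $K$ be a countable field. There is a frame $A \supseteq K$ with $|A| \leq |U|$, in which $\Sigma$ and $C$ are the sets of points and curves of $U$, and $Z(p_c) = c^{\uparrow}$ for all $c$.
\end{proposition}

\begin{proof}
Let $P$ be the polynomial ring over $K$ in variables $t_c$ for $c \in C$, variables $x_m$ and $y_m$ for $m \in \Sigma$, and variables $v_{c,m}$ for $c < m$. For $c < m$, define $u_{c,m}$ by
\[
t_c - y_mv_{c,m} = x_mu_{c,m}.
\]
The ring $P_m = P[u_{c,m} : c < m]$ is a polynomial ring in the same variables as $P$, except that $u_{c,m}$ replaces $t_c$ for each $c < m$. Let $\nu_m$ be its $x_m$-adic valuation.

Say that $m$ is {\em foreign} to a nonzero $f \in P$ if none of $x_m$, $y_m$, or the $v_{c,m}$ occurs in $f$. All but finitely many $m$ are foreign to $f$. For such $m$, reducing $f$ modulo $x_m$ in $P_m$ substitutes the algebraically independent elements $y_mv_{c,m}$ for the $t_c$ with $c < m$. The result is nonzero, so $\nu_m(f) = 0$. Thus Lemma \ref{l:Nagata} applies to $L = P[x_m^{-1} : m \in \Sigma]$ and gives a UFD $A$.

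If $m' \neq m$, then $P_m \subseteq P_{m'}[1/x_m]$, so $\nu_{m'}$ is nonnegative on $P_m$. It follows that
\[
P_m \subseteq A \subseteq P_m[x_{m'}^{-1} : m' \neq m] \subseteq \OO_m,
\]
where $\OO_m$ is the localization of $P_m$ at $\langle x_m,y_m \rangle$. This is a polynomial ring in two variables over a field, localized at the origin. Let $M_m$ be the contraction of its maximal ideal to $A$, so that $A_{M_m} = \OO_m$. We have $Z(x_m) = \{m\}$, so the $M_m$ are distinct. The elements $p_c = t_c = t_c^*$ are nonassociate primes of $A$ with $Z(p_c) = c^{\uparrow}$.

Up to associates, every other prime has the form $f^*$, where $f \in P$ is irreducible and is not divisible by any $x_m$ or $t_c$. All but finitely many points $m$ are foreign to $f$ and lie above at most one curve $c$ such that $t_c$ occurs in $f$. If $f^* \in M_m$ for such an $m$, then $f \in M_m$, so $f$ vanishes when we set $t_c = 0$ for all $c < m$. Since at most one of these variables occurs in $f$, either $f = 0$ or that variable divides $f$. Both are impossible, so $Z(f^*)$ is finite.
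\end{proof}

\section{Construction and Verification}

Fix a countable field $K$. Given a frame and a finite nonempty set $G$ of nonzero elements, we {\em treat} $G$ by making the following finitely many extensions.
\begin{itemize}
\item Take in turn the unnamed primes $q$ dividing elements of $G$, one from each class of associates. If $Z(q) = \emptyset$, invert $q$. Otherwise, factor $q$ by Theorem \ref{t:Split}.
\item If $G$ is now coprime and $Z(G) = \emptyset$, apply Corollary \ref{c:Unit}.
\end{itemize}
Treating $G$ does not change $\Sigma$, and each named prime $p$ that it creates has $|Z(p)| = 1$ at that stage.

\begin{lemma} \label{l:Treated}
Let $R$ be the union of a chain of frames in which every finite nonempty set of nonzero elements of $R$ is treated at some stage. Then $R$ is a regular UFD whose prime ideals are $0$, the $p_cR$, and the $M_m$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:Union}, $R$ is a frame, and we check the hypotheses of Proposition \ref{p:Finished}. Each nonzero element is a unit times a product of named primes, so every prime is named. Suppose that $G$ is coprime in $R$ with $Z(G) = \emptyset$. After the first step in treating $G$, any common prime factor of $G$ would have been named, and so would still be prime in $R$. Thus $G$ was coprime at that stage, and $Z(G)$ was empty. The second step then made $G$ generate the unit ideal.
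\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Spec}]
Assume (b) first, and let $\kappa = |U|$, which is necessarily infinite. Let $A_0$ be the frame of Proposition \ref{p:AddAll}. Given $A_n$, well-order its finite nonempty sets of nonzero elements and treat them in turn, taking unions at limit stages. Call the result $A_{n+1}$. All of these rings have cardinality at most $\kappa$, and Lemma \ref{l:Treated} applies to $R = \bigcup_n A_n$.

The set $\Sigma$ never changes. Hence $\Spec R$ is obtained from $U$ by adding at most $\kappa$ curves, each below exactly one point. For each point $m$, both posets have $\kappa$ curves $d$ with $d^{\uparrow} = \{m\}$. They agree elsewhere, so they are isomorphic.

Now assume (a). We build a sequence of countable frames, starting from $A_0 = K$ with $\Sigma = C = \emptyset$. At every stage, $\Sigma$ and $C$ will be finite sets of points and curves of $U$ such that
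\begin{equation} \label{e:Inv}
Z(p_c) = c^{\uparrow} \cap \Sigma \quad \text{and} \quad c^{\uparrow} \cap d^{\uparrow} \subseteq \Sigma \quad \text{for all } c \in C \text{ and } d \in C \setminus \{c\}.
\end{equation}
Each of the following tasks can be carried out while maintaining \eqref{e:Inv}.
\begin{itemize}
\item {\em Add a point $m \notin \Sigma$ lying above some $c \in C$.} By \eqref{e:Inv}, this $c$ is unique, so we use Proposition \ref{p:AddOne}(1).
\item {\em Add a curve $d \notin C$.} First add the finitely many missing points of $d^{\uparrow} \cap C^{\uparrow}$. Then use Proposition \ref{p:AddOne}(2) with $S = d^{\uparrow} \cap \Sigma$.
\item {\em Treat a set $G$.} We must choose names whenever a prime $q$ with $Z(q) = \{m_1,\dots,m_k\}$ is factored. For $i = 1,\dots,k$ in turn, apply (a) to $m_i$ and $W = \Sigma \cup C \cup \{d_1,\dots,d_{i-1}\}$ to obtain a curve $d_i$, and put $p_{d_i} = x_i$. Then $d_i^{\uparrow} \cap \Sigma = \{m_i\} = Z(x_i)$, and $d_i$ shares no point other than $m_i$ with any earlier curve.
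\end{itemize}
Every point lies above some curve, so the first two tasks allow us to add any curve or point of $U$. Since $U$ and all of the rings are countable, we can dovetail the tasks so that every curve and point is added and every finite nonempty set of nonzero elements is treated. Lemma \ref{l:Treated} applies to the union $R$. By \eqref{e:Inv}, we have $p_c \in M_m$ if and only if $c < m$. Therefore $\Spec R \cong U$.
\end{proof}

We can now realize the admissible spaces of dimension at most two.

\begin{proof}[Proof of Theorem \ref{t:Max}(1)]
Form a poset $U$ with a least element as follows. Its points are the elements of $X$. Its curves include the one-dimensional irreducible closed subsets of $X$, each placed below the points that it contains. Two distinct such subsets have finite intersection. Choose an infinite cardinal $\kappa$ at least as large as the number of points and curves so far. For each $x \in X$, add $\kappa$ further curves lying below $x$ alone. Then $U$ is a surface satisfying (b), so $U \cong \Spec R$ for a regular UFD $R$.

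Every curve lies below a point, so the maximal ideals of $R$ are the $M_x$ with $x \in X$. Identify $\Max R$ with $X$ as a set. A nonzero ideal has finitely many minimal prime ideals, all of them nonzero. Hence the closed subsets of $\Max R$ are $X$ itself and the closed subsets of $X$ of dimension at most one. If $X$ is irreducible, then these are all of the closed subsets of $X$, and we are done.

In general, let $X_1,\dots,X_r$ be the irreducible components of $X$. Each proper closed subset of $X_i$ has dimension at most one, so $X$ and $\Max R$ induce the same topology on $X_i$. Let $R_i$ be the localization of $R$ at $S_i = R \setminus \bigcup_{x \in X_i} M_x$. If $y \notin X_i$, then $M_y$ meets $S_i$, because it contains a prime $p$ with $Z(p) = \{y\}$. A principal prime ideal missing $S_i$ lies in some $M_x$ with $x \in X_i$. Thus $\Max R_i$ is homeomorphic to $X_i$.

The set $Y_i = X_i \cap \bigcup_{j \neq i} X_j$ is closed in $\Max R$. Let $I_i = \bigcap_{y \in Y_i} M_y$, with $I_i = R$ if $Y_i$ is empty. The maximal ideals containing $I_i$ are the $M_y$ with $y \in Y_i$. So the elements of $S_i$ are units modulo $I_i$, and $R_i = R + I_iR_i$. Embed $R$ diagonally in $\prod_i R_i$, and consider the subring
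\[
R' = R + \prod_i I_iR_i.
\]
Each projection $R' \to R_i$ is surjective, and their kernels have zero intersection. It follows that $R'$ is Noetherian, and that $\Max R'$ is the union of the closed subspaces $\Max R_i$.

If $x \in X_i \cap X_j$ with $i \neq j$, then $I_i$ and $I_j$ both lie in $M_x$, so the two copies of $x$ give the same maximal ideal of $R'$. Distinct points of $X$ give distinct maximal ideals, since they are separated by elements of $R$. We obtain a bijection $X \to \Max R'$ that maps each of the finitely many closed sets $X_i$ homeomorphically onto a closed set. It is therefore a homeomorphism.
\end{proof}

\section{Finding an Obstruction in Dimension Three}

Let $T$ be the set of finite sequences of natural numbers, and fix an enumeration of $T$. Write $s \supseteq t$ if $s$ extends $t$. For $t \in T$ and $j \in \N$, let $F(t,j)$ consist of $t$ together with those $s \supseteq t$ that are among the first $j$ elements of $T$. For $b \colon \N \to \N$, write $b|k = (b(0),\dots,b(k-1))$, and define
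\[
T_b = \bigcup_{k \in \N} F(b|k,\,b(k)).
\]
The set $T_b$ is infinite, and for each $n$, all but finitely many of its elements extend $b|n$. Consequently, $T_b \cap T_{b'}$ is finite when $b \neq b'$, and $T_b$ never contains all extensions of a given sequence.

Let $X = \{o\} \cup (T \times \N)$, where $o$ is a new point, and put
\[
C_s = \{o\} \cup (\{s\} \times \N), \qquad Y_b = \bigcup_{s \in T_b} C_s.
\]
Call the singletons, the $C_s$, the $Y_b$, and $X$ {\em basic} sets, of ranks $0$, $1$, $2$, and $3$ respectively.

\begin{proposition}
The finite unions of basic sets are the closed sets of an irreducible admissible topology on $X$ of dimension three. The irreducible closed sets are the basic sets.
\end{proposition}

\begin{proof}
If $B$ and $B'$ are basic and $B \not\subseteq B'$, then $B \cap B'$ is a finite union of basic sets of smaller rank than $B$. For $Y_b \cap Y_{b'}$ this holds because $T_b \cap T_{b'}$ is finite, and the other cases are immediate. Thus the family of finite unions is closed under finite intersections. Moreover, a member of the family properly contained in a basic set $B$ is a finite union of basic sets of smaller rank. By induction on rank, the family satisfies the descending chain condition. It therefore defines a Noetherian topology, which is $T_1$.

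A basic set of positive rank contains infinitely many basic sets of the next lower rank. It follows, again by induction on rank, that no basic set is a finite union of basic sets of smaller rank. So the basic sets are exactly the irreducible closed sets. The chains $\{o\} \subsetneq C_s \subsetneq Y_b \subsetneq X$ show that the dimension is three.
\end{proof}

We use the following result \cite[Lemma 7]{Chevalley}, in the form obtained by passing to the quotient by $J$.

\begin{lemma}[Chevalley's Lemma]
Let $(D,\mathfrak{m})$ be a complete Noetherian local ring, and let $I_0 \supseteq I_1 \supseteq \cdots$ be proper ideals with intersection $J$. For each $k$, there exists $j$ with $I_j \subseteq J + \mathfrak{m}^k$.
\end{lemma}

\begin{theorem} \label{t:Obstruction}
Let $R$ be a Noetherian ring, let $M$ be a prime ideal, and let $Q_s \subseteq M$ be a prime ideal for each $s \in T$. There exist $b \colon \N \to \N$ and $s' \in T \setminus T_b$ such that $\bigcap_{s \in T_b} Q_s \subseteq Q_{s'}$.
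\end{theorem}

\begin{proof}
Let $(D,\mathfrak{m})$ be the completion of $R_M$. By faithful flatness, $Q_sD$ contracts to $Q_s$. For $t \in T$, let
\[
J_t = \bigcap_{s \supseteq t} Q_sD.
\]
Since $D$ is Noetherian, we can choose $t_0$ such that $J = J_{t_0}$ is maximal among these ideals. If $t \supseteq t_0$, then $J_t \supseteq J$, and so $J_t = J$.

We define $b$ extending $t_0$ by recursion. Suppose that $t = b|k \supseteq t_0$ has been defined. As $j$ grows, the ideals $\bigcap_{s \in F(t,j)} Q_sD$ decrease, and their intersection is $J_t = J$. By Chevalley's Lemma, we can choose $b(k)$ such that
\[
\bigcap_{s \in F(b|k,\,b(k))} Q_sD \subseteq J + \mathfrak{m}^k.
\]

Let $f \in \bigcap_{s \in T_b} Q_s$. The image of $f$ in $D$ lies in $J + \mathfrak{m}^k$ for all large $k$. By Krull's intersection theorem, it lies in $J$. Hence $f \in Q_{s'}$ for every $s' \supseteq t_0$, and we may choose such an $s'$ outside $T_b$.
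\end{proof}

\begin{corollary} \label{c:NoEmbedding}
The poset of irreducible closed subsets of $X$, ordered by reverse inclusion, does not embed in the spectrum of any Noetherian ring.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ is an order embedding. Apply Theorem \ref{t:Obstruction} with $M = \varphi(\{o\})$ and $Q_s = \varphi(C_s)$. For the resulting $b$ and $s'$, we have
\[
\varphi(Y_b) \subseteq \bigcap_{s \in T_b} \varphi(C_s) \subseteq \varphi(C_{s'}).
\]
Hence $C_{s'} \subseteq Y_b$, which contradicts $s' \notin T_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Max}(2)]
For any ring $R$, sending an irreducible closed subset of $\Max R$ to the intersection of its maximal ideals embeds the poset of such subsets, under reverse inclusion, in $\Spec R$. By Corollary \ref{c:NoEmbedding}, the space $X$ is not homeomorphic to any closed subspace of $\Max R$ when $R$ is Noetherian. This handles $n = 3$. For $n > 3$, take the disjoint union of $X$ and $\Max \mathbb{C}[x_1,\dots,x_n]$.
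\end{proof}

\end{document}
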